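\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{An elementary proof of maximal $L^q$-regularity\\ for viscous Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive the maximal $L^q$-regularity theorem of Cirant and Goffi for periodic solutions of $-\Delta u+|Du|^\gamma=f$ from integration by parts and the Cauchy-Schwarz and H\"older inequalities. The argument covers all $\gamma>1$ and $q\ge2$ with $q>d\frac{\gamma-1}{\gamma}$, and gives a bound that is linear in $\|f\|_{L^q}$, with an explicit constant.
\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35J61, 35F21, 35B45, 35B65}

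\section{Introduction}

Let $\gamma>1$, and let $u$ be a $\mathbb Z^d$-periodic solution of
\begin{equation}\label{hj}
-\Delta u+|Du|^\gamma=f\quad\text{in }\R^d.
\end{equation}
Maximal $L^q$-regularity means that an $L^q$ bound on $f$ controls each term on the left separately. With $Q=(-1/2,1/2)^d$, one asks for a constant $K=K(M,\gamma,q,d)$ such that
\begin{equation}\label{max}\tag{M}
\|f\|_{L^q(Q)}\le M\qquad\Longrightarrow\qquad
\|\Delta u\|_{L^q(Q)}+\big\||Du|^\gamma\big\|_{L^q(Q)}\le K.
\end{equation}
P.-L. Lions conjectured that this is possible for all $q>1$ satisfying
\begin{equation}\label{subc}\tag{A}
q>d\,\frac{\gamma-1}{\gamma}.
\end{equation}
Cirant and Goffi \cite[Theorem 1.1]{CG} proved it for $C^3$ solutions when $d\ge3$ and $q>2$, with $M$ bounding $\|f\|_{L^q(Q)}+\|Du\|_{L^1(Q)}$. The purpose of this note is to give a one-page proof of their theorem.

\medskip

Several approaches to \eqref{max} are available. The proof in \cite{CG} carries out the integral Bernstein method of \cite{Lions} on the superlevel sets of $|Du|$. Sobolev's inequality then gives a nonlinear relation at each level, and a continuity argument in the level turns these relations into a bound. This scheme was extended to manifolds, Neumann problems and quasilinear operators in \cite{GP,CGL}. For $\gamma<2$ there is a proof by duality with a Fokker-Planck equation \cite{Gsub}. Local estimates have been obtained from blow-up arguments, Liouville theorems and Calder\'on-Zygmund theory, see \cite{CV} for $\gamma>2$ and \cite{CKWZ} for subquadratic growth. The case of equality in \eqref{subc}, which requires further assumptions on $f$, is studied in \cite{Gsub,CGL,Kong}.

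The closest precedent for our argument is a computation for $d=\gamma=q=2$, whose idea is due to Lions and which is written out by Goffi in \cite[Theorem 2.1]{G2d}. There one squares the equation and controls the mixed term by integrating by parts in the two coordinate directions. A comparable quantitative estimate for $d\ge3$ and general exponents is posed as an open problem in \cite[Section 2]{G2d}.

\medskip

We too square the equation, but we integrate against the weight $|Du|^{\gamma(q-2)}$. In the resulting weighted $L^2$ space, the functions $|Du|^\gamma$ and $\Delta u$ can never be close to parallel: for \emph{every} periodic $u$, the cosine of the angle between them is at most
\begin{equation}\label{theta}
\theta:=\frac{\gamma(q-1)}{\gamma(q-1)+1}\cdot
\frac{\gamma(q-2)+2}{\gamma(q-2)+\frac{d}{d-1}}
\end{equation}
in absolute value, and $\theta<1$ exactly when \eqref{subc} holds. Their difference $f$ therefore controls both. To estimate the angle we pass through a third function, the trace of $D^2u$ on the hyperplane orthogonal to $Du$. Two integral identities relate it to $\Delta u$, and each contributes one factor of \eqref{theta}.

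The ingredients are classical. The weighted Bochner identity \eqref{boch} underlies the integral Bernstein method \cite{Lions,CG}. The matrix inequality \eqref{hess} is familiar from refined Kato inequalities. Inequalities of this type have been combined with divergence identities to prove second order estimates for the $p$-Laplacian, see \cite{CM,DPZZ} and especially \cite{Sarsa}. What appears to be new is the angle bound, and the fact that it reaches the threshold \eqref{subc}.

\medskip

We obtain the following statement.

\begin{thm}\label{maint}
Let $d\ge2$, $\gamma>1$ and
\[
q>d\,\frac{\gamma-1}{\gamma},\qquad 2\le q<\infty.
\]
Then $0<\theta<1$, and every periodic solution $u\in C^3(\R^d)$ of \eqref{hj} satisfies
\begin{equation}\label{lin}
\big\||Du|^\gamma\big\|_{L^q(Q)}\le\frac{1}{\sqrt{1-\theta^2}}\,\|f\|_{L^q(Q)}.
\end{equation}
In particular, \eqref{max} holds with $K=\big(1+2(1-\theta^2)^{-1/2}\big)M$.
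\end{thm}

This contains \cite[Theorem 1.1]{CG}. It also admits $q=2$, needs no bound on $\|Du\|_{L^1(Q)}$, and answers the question from \cite{G2d} for periodic solutions and $q\ge2$. The proof uses no truncation, Sobolev embedding, compactness or linear elliptic theory. It applies as well to strong solutions (Remark \ref{strong}), to either sign of the gradient term (Remark \ref{gham}) and to Neumann problems in convex domains (Remark \ref{neu}). Like the proof in \cite{CG}, it does not cover $q<2$.

\section{Proof of the main theorem}

All integrals are taken over $Q$ with respect to Lebesgue measure. By periodicity, integration by parts produces no boundary terms. We write $|D^2u|^2=\sum_{i,j}(\partial_{ij}u)^2$, agree that $0^0=1$, and set
\[
H=|Du|^\gamma,\qquad a=\gamma(q-2)\ge0,\qquad b=a+\gamma,\qquad d'=\frac d{d-1},
\]
so that $\theta=\frac{b}{b+1}\cdot\frac{a+2}{a+d'}$. For bounded measurable $\varphi,\psi$, let
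\[
\langle\varphi,\psi\rangle=\int|Du|^a\varphi\,\psi,\qquad
[\varphi]=\langle\varphi,\varphi\rangle^{1/2}.
\]
This bilinear form is nonnegative, so it obeys the Cauchy-Schwarz inequality. The angle bound is the next lemma, in which the equation plays no role.

\begin{lemma}\label{mainl}
Let $d\ge2$, $\gamma>1$ and $q\ge2$. For every periodic $u\in C^3(\R^d)$,
\begin{equation}\label{angle}
|\langle H,\Delta u\rangle|\le\theta\,[H]\,[\Delta u].
\end{equation}
\end{lemma}

Let us first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{maint}]
Clearly $\theta>0$. Moreover $\theta<1$, because by \eqref{subc}
\[
(b+1)(a+d')-b(a+2)=b(d'-1)+d'-\gamma=\frac{\gamma q-d(\gamma-1)}{d-1}>0.
\]
Since $f=H-\Delta u$, inequality \eqref{angle} gives
\begin{equation}\label{square}
[f]^2\ge[H]^2-2\theta[H][\Delta u]+[\Delta u]^2
=(1-\theta^2)[H]^2+\big(\theta[H]-[\Delta u]\big)^2.
\end{equation}
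The weight is $|Du|^a=H^{q-2}$, so \eqref{square} and H\"older's inequality yield
\[
(1-\theta^2)\int H^q\le\int H^{q-2}f^2\le\|H\|_{L^q(Q)}^{q-2}\,\|f\|_{L^q(Q)}^2.
\]
As $\|H\|_{L^q(Q)}$ is finite, \eqref{lin} follows. The value of $K$ comes from $\|\Delta u\|_{L^q(Q)}\le\|H\|_{L^q(Q)}+\|f\|_{L^q(Q)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainl}]
Let $\nu=Du/|Du|$ where $Du\ne0$, and let $\nu$ be a fixed unit vector elsewhere. Split the Laplacian as
\[
\Delta u=N+T,\qquad N=\nu\cdot D^2u\,\nu .
\]
Thus $T$ is the trace of $D^2u$ on $\nu^\perp$. In an orthonormal basis starting with $\nu$, the first diagonal entry of $D^2u$ is $N$, and the other $d-1$ add up to $T$. Hence
\begin{equation}\label{hess}
|D^2u|^2\ge N^2+\frac{T^2}{d-1},\qquad |D^2u\,\nu|^2\ge N^2.
\end{equation}
For $s\ge0$ the map $p\mapsto|p|^sp$ is $C^1$ on $\R^d$, and its differential vanishes at the origin if $s>0$. The field $|Du|^sDu$ is therefore $C^1$, and at every point
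\begin{equation}\label{jac}
\partial_j\big(|Du|^s\partial_iu\big)=|Du|^s\big(\partial_{ij}u+s\,\nu_i\,(D^2u\,\nu)_j\big),
\qquad
\dv\big(|Du|^sDu\big)=|Du|^s(\Delta u+sN).
\end{equation}

Take first $s=b$. The divergence in \eqref{jac} equals $|Du|^aH\,\big((b+1)\Delta u-bT\big)$ and has integral zero, so
\begin{equation}\label{first}
\langle H,\Delta u\rangle=\frac{b}{b+1}\,\langle H,T\rangle.
\end{equation}

Take next $s=a$, and let $V=|Du|^aDu$. Integrating by parts twice,
\[
\sum_{i,j}\int\partial_{ij}u\,\partial_jV_i=-\int D\Delta u\cdot V=\int\Delta u\,\dv V.
\]
By \eqref{jac}, this reads
\begin{equation}\label{boch}
\int|Du|^a\big(|D^2u|^2+a|D^2u\,\nu|^2\big)=\int|Du|^a\,\Delta u\,(\Delta u+aN).
\end{equation}
Using \eqref{hess} for the left side and $\Delta u=N+T$ for the right side, we have
\begin{align*}
|D^2u|^2+a|D^2u\,\nu|^2&\ge(a+1)N^2+\frac{T^2}{d-1},\\
\Delta u\,(\Delta u+aN)&=(a+1)N^2+(a+2)\,T\Delta u-(a+1)T^2.
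\end{align*}
When these are inserted in \eqref{boch}, the terms in $N^2$ cancel and leave $(a+d')[T]^2\le(a+2)\langle T,\Delta u\rangle$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{second}
[T]\le\frac{a+2}{a+d'}\,[\Delta u].
\end{equation}

Finally, \eqref{first} and \eqref{second} give
\[
|\langle H,\Delta u\rangle|\le\frac b{b+1}\,[H]\,[T]\le\theta\,[H]\,[\Delta u].\qedhere
\]
\end{proof}

\section{Further remarks}

\begin{rem}\textit{Why the sharp exponent appears.}
Let $\gamma>d'$. The counterexample to \eqref{max} at $q=d\frac{\gamma-1}\gamma$ in \cite[Remark 3.1]{CG} is built by truncating a radial function with
\[
Du=c\,|x|^{-\frac1{\gamma-1}}\frac{x}{|x|},\qquad c^{\gamma-1}=d-1-\frac1{\gamma-1},
\]
which solves \eqref{hj} with $f=0$ away from the origin. For this function both inequalities in \eqref{hess} are equalities. Moreover $H$, $T$ and $\Delta u$ are positive multiples of $|x|^{-\gamma/(\gamma-1)}$, and proportionality is the equality case of Cauchy-Schwarz. Thus the inequalities used for Lemma \ref{mainl} lose nothing on the profile responsible for the threshold.
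\end{rem}

\begin{rem}\textit{Low dimensions.}
If $d=1$, then $T=0$, and \eqref{first} shows that \eqref{angle} and \eqref{lin} hold with $\theta=0$. If $d=\gamma=q=2$, then $a=0$ and $\theta=2/3$. The first inequality in \eqref{square} implies $[f]^2\ge(1-\theta)\big([H]^2+[\Delta u]^2\big)$, which together with \eqref{boch} gives
\[
\int|D^2u|^2+\int|Du|^4\le3\int f^2.
\]
This is the estimate of \cite[Theorem 2.1]{G2d}, with the same constant.
\end{rem}

\begin{rem}\label{strong}\textit{Strong solutions.}
Estimate \eqref{lin} says that
\[
\sqrt{1-\theta^2}\,\big\||Du|^\gamma\big\|_{L^q(Q)}\le\big\|-\Delta u+|Du|^\gamma\big\|_{L^q(Q)}
\]
for all periodic $u\in C^3(\R^d)$. Both sides are continuous on the space of periodic functions in $W^{2,q}_{\rm loc}\cap W^{1,\gamma q}_{\rm loc}(\R^d)$. By mollification, Theorem \ref{maint} holds for all solutions in that space.
\end{rem}

\begin{rem}\label{gham}\textit{Other Hamiltonians and small viscosity.}
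Inequality \eqref{angle} is unaffected if $H$ and $\Delta u$ are multiplied by arbitrary real constants, the weight being kept fixed. Suppose that $u\in C^3(\R^d)$ is periodic and
\[
-\eps\Delta u+G(x,Du)=f,\qquad \big|G(x,p)-c_1|p|^\gamma\big|\le c_2\quad\text{for all }x,p\in\R^d,
\]
with $\eps>0$ and $c_1\in\R$. Repeating \eqref{square} for $c_1H-\eps\Delta u$, which differs from $f$ by at most $c_2$, we find
\[
|c_1|\,\big\||Du|^\gamma\big\|_{L^q(Q)}\le\frac{\|f\|_{L^q(Q)}+c_2}{\sqrt{1-\theta^2}}
\]
for $d,\gamma,q$ as in Theorem \ref{maint}. This bound does not depend on $\eps$.
\end{rem}

\begin{rem}\label{neu}\textit{Neumann conditions.}
Let $\Omega$ be a smooth bounded convex domain with outer normal $n$, and let $u\in C^3(\overline\Omega)$ solve \eqref{hj} in $\Omega$ with $Du\cdot n=0$ on $\partial\Omega$. With integrals over $\Omega$, identity \eqref{first} is unchanged, while the right side of \eqref{boch} acquires the term $\int_{\partial\Omega}|Du|^a\,n\cdot D^2u\,Du$. Differentiating the boundary condition along the tangent vector $Du$ gives $n\cdot D^2u\,Du=-Du\cdot Dn\,Du$, which is nonpositive by convexity. So \eqref{second} persists, and \eqref{lin} holds on $\Omega$ with the same constant.
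\end{rem}

\end{document}
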